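\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Sr}{\mathrm{S}}
\newcommand{\wh}{\widehat}
\newcommand{\de}{\delta}
\newcommand{\di}{\partial}
\DeclareMathOperator{\cdet}{cdet}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[Segal--Sugawara vectors]{On Segal--Sugawara vectors\\ and anticommuting columns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By work of Chervov, Molev and Talalaev, the center of the affine vertex algebra of $\gl_n$ at the critical level is generated by the coefficients of a column-determinant and their translates. We give a short proof of this theorem. The determinant is written as a product of $n$ anticommuting operators, and its invariance is read off from the action of one root vector on this product. An elementary proof of free generation is included, so that the Feigin--Frenkel theorem is not assumed.
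\end{abstract}

\maketitle

\section{Introduction}

Fix a simple complex Lie algebra $\g$ with dual Coxeter number $h^\vee$, and let
\[
\wh\g=\g[t,t^{-1}]\oplus\CC K
\]
be its affinization. At the critical level $K=-h^\vee$ the vacuum module over $\wh\g$ has a large algebra $\z(\wh\g)$ of $\g[t]$-invariants, called Segal--Sugawara vectors. These vectors give rise to the higher Sugawara operators, which Goodman and Wallach~\cite{gw} and Hayashi~\cite{h} constructed in classical types. Feigin and Frenkel~\cite{ff} proved for every $\g$ that $\z(\wh\g)$ is a polynomial algebra. Its connection with the Gaudin model is due to Feigin, Frenkel and Reshetikhin~\cite{ffr}.

For $\gl_n$, generators are supplied by the column-determinant $\cdet(\tau+E[-1])$. Chervov and Talalaev~\cite{ct} deduced this from Talalaev's Hamiltonians~\cite{t}, the Feigin--Frenkel theorem and a uniqueness result of Rybnikov~\cite{r}. The first direct proof was given by Chervov and Molev~\cite[Theorem~3.1]{cm}. They apply the element $e_{nn}[1]$ to the determinant and evaluate the outcome through a series of identities between noncommutative minors. Molev and Ragoucy~\cite{mr} found a simpler argument, which also covers $\gl_{m|n}$. It treats the traces of powers of $\tau+E[-1]$ first, and reaches the determinant by a noncommutative Newton identity. The account in Molev's book~\cite[Sec.~7.1]{book} works with antisymmetrizers and traces in tensor powers of $\mathrm{End}\,\CC^n$.

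In this paper we derive the invariance from three commutation relations and the Leibniz rule. We turn the columns of $\tau+E[-1]$ into anticommuting operators $\eta_1,\dots,\eta_n$ and apply the root vector $e_{n1}[1]$ to their product. Every nonzero term that appears is a multiple of the same monomial. The last column contributes $K$, the first contributes $2$, and each of the other $n-2$ columns contributes $1$, for a total of $K+n$. No identities between minors, tensor calculus or Newton identities are needed. This calculation, given in Section~\ref{sec:inv}, replaces Section~4 of~\cite{cm}.

The description of a determinant by anticommuting columns goes back to Manin~\cite{manin}; see also~\cite{cfr}. It was applied to Capelli identities by Noumi, Umeda and Wakayama~\cite{nuw}, and to the centrality of the Capelli determinant by Umeda~\cite{u}. The anticommutativity of our $\eta_j$ is equivalent to \cite[Lemma~4.3]{cm}, and we prove it again. The reduction to a single element of $t\,\gl_n$ is also taken from~\cite{cm}; compare the treatment of the Pfaffian in~\cite{pf}. The new step is relation \eqref{root} for the root vector and its use in the product.

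In~\cite{cm} the claim that these vectors generate the center is obtained by quoting~\cite{ff}. We prove it in Section~\ref{sec:gen}, in order to have the whole theorem without this input. That section follows a known route, described in \cite[Ch.~3]{f} and pointed out for the classical types in~\cite{bcd}: one passes to symbols and uses the theorem of Ra\"\i s and Tauvel~\cite{rt}. For $\gl_n$ the required case of that theorem follows from the companion form of a matrix, and we include the argument.

\section{Preliminaries}

\subsection{The vacuum module}

From now on $\g=\gl_n$, with the matrix units $e_{ij}$ as a basis, and $X[r]=Xt^r$. In $\wh\g$ the element $K$ is central and
\begin{equation}\label{comm}
\big[e_{ij}[r],e_{kl}[s]\big]=\de_{kj}\,e_{il}[r+s]-\de_{il}\,e_{kj}[r+s]
+r\,\de_{r,-s}\Big(\de_{kj}\de_{il}-\frac{\de_{ij}\de_{kl}}{n}\Big)K.
\end{equation}
With this normalization, $I[r]$ is central in $\wh\g$ for every $r$, where $I$ is the identity matrix. Put
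\[
V=\U(\wh\g)/\U(\wh\g)\,\g[t],\qquad V_{-n}=V/(K+n)V,\qquad \g_-=t^{-1}\g[t^{-1}].
\]
The Poincar\'e--Birkhoff--Witt theorem identifies $V$ with $\U(\g_-)[K]$ and $V_{-n}$ with $\U(\g_-)$. The vacuum vector is $1$. The translation operator $T$ acts on both modules, commutes with $K$, and satisfies
\begin{equation}\label{transl}
T\,1=0,\qquad \big[T,X[r]\big]=-r\,X[r-1].
\end{equation}
On $\U(\g_-)$ it is a derivation.

\subsection{Segal--Sugawara vectors}

We call $S\in\U(\g_-)$ a \emph{Segal--Sugawara vector} if $\g[t]\,S\subset(K+n)V$, that is, if $\g[t]$ kills $S$ in $V_{-n}$. The space $\z(\wh\g)$ of such vectors is the \emph{center} of $V_{-n}$. It is stable under $T$ by \eqref{transl}. It is also a subalgebra of $\U(\g_-)$. Indeed, for $S'\in\z(\wh\g)$ there is a $\wh\g$-endomorphism of $V_{-n}$ with $1\mapsto S'$; it preserves $\z(\wh\g)$ and sends $S$ to $SS'$.

Filter $\U(\g_-)$ by giving the elements of $\g_-$ degree one, and write $\overline S\in\Sr(\g_-)$ for the symbol of $S$. Vectors $S_1,\dots,S_n\in\z(\wh\g)$ form a \emph{complete set} if their symbols are obtained from free generators of $\Sr(\g)^{\g}$ by the substitution $X\mapsto X[-1]$.

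\section{The column-determinant}

Adjoin to $\g_-$ an element $\tau$ with $[\tau,X[r]]=-r\,X[r-1]$. Let $\tau+E[-1]$ be the $n\times n$ matrix with entries
\[
D_{ij}=\de_{ij}\,\tau+e_{ij}[-1].
\]
Define $S_1,\dots,S_n\in\U(\g_-)$ by moving $\tau$ to the right in its column-determinant:
\begin{equation}\label{cdet}
\begin{aligned}
\cdet\big(\tau+E[-1]\big)&=\sum_{\sigma\in\mathfrak S_n}\sgn\sigma\cdot D_{\sigma(1)1}\cdots D_{\sigma(n)n}\\
&=\tau^n+S_1\tau^{n-1}+\dots+S_n.
\end{aligned}
\end{equation}
We will prove the following result, which is Theorem~3.1 of~\cite{cm}.

\begin{thm}\label{thm:main}
{\rm(i)} The elements $S_1,\dots,S_n$ are a complete set of Segal--Sugawara vectors for $\gl_n$.

{\rm(ii)} The algebra $\z(\wh\gl_n)$ is commutative and is freely generated by their translates:
\[
\z(\wh\gl_n)=\CC[\,T^rS_l\mid l=1,\dots,n;\ r\geqslant0\,].
\]
\end{thm}

\begin{example}
For $n=2$ we have
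\[
S_2=e_{11}[-1]\,e_{22}[-1]-e_{21}[-1]\,e_{12}[-1]+e_{22}[-2].
\]
The root vector $e_{21}[1]$ sends the three summands to $-e_{21}[-1]$, $-Ke_{21}[-1]$ and $-e_{21}[-1]$. Thus $e_{21}[1]\,S_2=-(K+2)\,e_{21}[-1]$. Formula \eqref{key} below extends this to all $n$.
\end{example}

\section{Proof of Theorem~\ref{thm:main}{\rm(i)}}\label{sec:inv}

For $n=1$ the Lie algebra $\wh\g$ is abelian and the claim is clear, so let $n\geqslant2$. Take a variable $u$ and let $\tau$ act on $V[u]$ as $u+T$. Applied to the vacuum vector, \eqref{cdet} gives
\[
S(u)=u^n+S_1u^{n-1}+\dots+S_n.
\]

Let $\Lambda$ be the exterior algebra on $\psi_1,\dots,\psi_n$, and let $\di_a$ be the left derivative in $\psi_a$, so that $[\psi_b\di_a,\psi_i]=\de_{ai}\psi_b$. On $\Lambda\otimes V[u]$ define the operators
\[
\eta_j=\sum_{i=1}^n\psi_iD_{ij},\qquad F_{ab}=e_{ab}[0]-\psi_b\di_a.
\]
Every $\psi_i$ anticommutes with every $\eta_j$, and the $F_{ab}$ kill $v=1\otimes1$. By the definition of the column-determinant,
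\begin{equation}\label{prod}
\eta_1\cdots\eta_n\,v=\psi_1\cdots\psi_n\otimes S(u).
\end{equation}

\begin{lem}\label{lem:rel}
We have $e_{n1}[1]\,\eta_n v=K\psi_1v$ and
\begin{align}
\eta_j\eta_k+\eta_k\eta_j&=0,\label{anti}\\
[F_{ab},\eta_j]&=-\de_{aj}\,\eta_b,\label{cov}\\
\big[e_{n1}[1],\eta_j\big]&=\psi_jF_{n1}+\psi_1F_{nj}\qquad\text{for } j<n.\label{root}
\end{align}
\end{lem}

\begin{proof}
Relations \eqref{comm} and \eqref{transl} give
\begin{align*}
[D_{aj},D_{bk}]&=\de_{aj}\,e_{bk}[-2]+\de_{bj}\,e_{ak}[-2]-\de_{ak}\,e_{bj}[-2]-\de_{bk}\,e_{aj}[-2],\\
\big[e_{ab}[0],D_{ij}\big]&=\de_{ib}\,D_{aj}-\de_{aj}\,D_{ib},\\
\big[e_{n1}[1],D_{ij}\big]&=\de_{ij}\,e_{n1}[0]+\de_{i1}\,e_{nj}[0]+\de_{jn}\big(\de_{i1}K-e_{i1}[0]\big).
\end{align*}
The first expression is symmetric in $a$ and $b$. Hence $\sum_{a,b}\psi_a\psi_b[D_{aj},D_{bk}]=0$, which is \eqref{anti}.

The second gives $[e_{ab}[0],\eta_j]=\psi_bD_{aj}-\de_{aj}\eta_b$. Subtracting $[\psi_b\di_a,\eta_j]=\psi_bD_{aj}$, we get \eqref{cov}.

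For $j<n$ the third gives $[e_{n1}[1],\eta_j]=\psi_je_{n1}[0]+\psi_1e_{nj}[0]$. This is \eqref{root}, because $(\psi_j\psi_1+\psi_1\psi_j)\,\di_n=0$. For $j=n$, apply the third relation to $v$; only the term with $K$ survives.
\end{proof}

By \eqref{anti} and \eqref{cov}, the operator $F_{ab}$ multiplies the vector \eqref{prod} by $-\de_{ab}$. So does $-\psi_b\di_a$. Therefore $e_{ab}[0]\,S(u)=0$ for all $a$ and $b$.

Now apply $e_{n1}[1]$ to \eqref{prod}, and set $w=\eta_1\cdots\eta_{n-1}\psi_1v$. By the Leibniz rule and Lemma~\ref{lem:rel},
\[
e_{n1}[1]\,\eta_1\cdots\eta_nv=Kw+\sum_{j=1}^{n-1}
\eta_1\cdots\eta_{j-1}\big(\psi_jF_{n1}+\psi_1F_{nj}\big)\eta_{j+1}\cdots\eta_nv.
\]
According to \eqref{cov}, the operator $F_{nb}$ commutes with $\eta_1,\dots,\eta_{n-1}$ and sends $\eta_nv$ to $-\eta_bv$. The $j$-th summand is thus
\[
-\,\eta_1\cdots\eta_{j-1}\,\psi_j\,\eta_{j+1}\cdots\eta_{n-1}\,\eta_1v
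\;-\;\eta_1\cdots\eta_{j-1}\,\psi_1\,\eta_{j+1}\cdots\eta_{n-1}\,\eta_jv.
\]
All factors here anticommute. Exchanging $\psi_1$ and $\eta_j$ shows that the second term, with its sign, is $w$. The first term equals the second if $j=1$. If $j>1$, it contains $\eta_1$ twice and vanishes. The sum over $j$ is therefore $nw$, and
\begin{equation}\label{key}
\psi_1\cdots\psi_n\otimes e_{n1}[1]\,S(u)=(K+n)\,w.
\end{equation}

We have shown that $\g$ and $e_{n1}[1]$ kill each $S_l$ in $V_{-n}$. As $\sll_n$ is simple, they generate a Lie algebra containing $t\,\sll_n$, and hence all of $\sll_n[t]$. The elements $I[r]$ with $r\geqslant0$ are central and kill the vacuum vector, so they act as zero. Thus $S_l\in\z(\wh\g)$.

Finally, $S_l$ has degree at most $l$, and the terms of \eqref{cdet} in which $\tau$ has been replaced by a commutator contribute only to lower degrees. So $\overline S_l$ is the coefficient of $u^{n-l}$ in the ordinary determinant $\det(u+E[-1])$ over $\Sr(\g_-)$. The coefficients of the characteristic polynomial freely generate $\Sr(\g)^\g$, and part~(i) follows.\qed

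\section{Proof of Theorem~\ref{thm:main}{\rm(ii)}}\label{sec:gen}

Regard $\Sr(\g_-)$ as the algebra of polynomial functions of a matrix series $A=\sum_{r\geqslant0}A_rz^r$, with $e_{ij}[-r-1]$ being the $(i,j)$ entry of $A_r$. Define homogeneous polynomials $P_{lr}$ of degree $l$ by
\[
\det(u+A)=u^n+\sum_{l=1}^n\sum_{r\geqslant0}P_{lr}\,z^ru^{n-l}.
\]
The derivation $T$ acts on the entries of $A$ as $d/dz$, and $\overline S_l=P_{l0}$. Hence $T^rS_l/r!$ has symbol $P_{lr}$.

Let $r\geqslant0$ and commute $X[r]$ through a monomial of degree $d$ in $V_{-n}$. Its commutator with a factor $Y[-s]$ is $[X,Y][r-s]\in\g_-$ if $r<s$. Otherwise the commutator lies in $\g[t]\oplus\CC K$, and by induction on $d$ it yields a term of degree less than $d$. So $\g[t]$ preserves the filtration and acts on $\Sr(\g_-)$ by derivations. Explicitly, $e_{ab}[r]$ acts by the infinitesimal conjugation $A\mapsto[z^re_{ba},A]$. The symbol of a Segal--Sugawara vector is invariant under this action.

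\begin{lem}\label{lem:class}
Every $\g[t]$-invariant in $\Sr(\g_-)$ is a polynomial in the $P_{lr}$. The $P_{lr}$ are algebraically independent, even after restriction to diagonal series $A$.
\end{lem}

\begin{proof}
Any polynomial involves finitely many variables, so we may work over $R=\CC[z]/(z^N)$ with $N$ large. An invariant $f$ is then a polynomial function on $\Mat_n(R)$. It is constant on conjugacy classes, since the group $\GL_n(R)$ is Zariski open in $\Mat_n(R)$ and hence connected.

Let $\varepsilon$ be the first basis vector of $\CC^n$. The matrices $A$ for which $\varepsilon$ is a cyclic vector of $A_0$ form a dense open set. For such $A$, the vectors $\varepsilon,A\varepsilon,\dots,A^{n-1}\varepsilon$ are a basis of $R^n$. In this basis $A$ becomes the companion matrix $C$ of its characteristic polynomial, whose entries are $0$, $1$ and $\pm\sum_{r<N}P_{lr}z^r$. Thus $f(A)=f(C)$ is a polynomial in the $P_{lr}$ on a dense set, and so everywhere.

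By Hensel's lemma, a monic polynomial of degree $n$ over $R$ with distinct roots modulo $z$ splits into linear factors. It is then $\det(u+A)$ for a diagonal $A$. So the values of $(P_{lr})_{r<N}$ on diagonal matrices fill a dense subset of $\CC^{nN}$, which proves the second claim.
\end{proof}

To see that $\z(\wh\g)$ is commutative, we use the Harish-Chandra projection. Split $\g_-=\n^-\oplus\h\oplus\n^+$ into its strictly lower triangular, diagonal and strictly upper triangular parts. Let $\pi:\U(\g_-)\to\U(\h)$ be the projection along $\n^-\U(\g_-)+\U(\g_-)\n^+$. A vector $S\in\z(\wh\g)$ has weight zero for all $e_{ii}[0]$. Hence each ordered monomial of $S-\pi(S)$ begins with a factor from $\n^-$ and ends with one from $\n^+$. For $S,S'\in\z(\wh\g)$ it follows that
\[
SS'-\pi(S)\pi(S')=\big(S-\pi(S)\big)S'+\pi(S)\big(S'-\pi(S')\big)\in\ker\pi,
\]
so $\pi$ is multiplicative on $\z(\wh\g)$. If $S\neq0$ has degree $d$, then the component of $\pi(S)$ of degree $d$ is the restriction of $\overline S$ to diagonal series. This is nonzero by Lemma~\ref{lem:class}. Thus $\pi$ embeds $\z(\wh\g)$ into the commutative algebra $\U(\h)$.

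Now let $S\in\z(\wh\g)$ be nonzero. By Lemma~\ref{lem:class}, its symbol is a polynomial in the $P_{lr}$, homogeneous when $P_{lr}$ is given degree $l$. By part~(i), the same polynomial in the elements $T^rS_l/r!$ belongs to $\z(\wh\g)$, and it has the same symbol as $S$. Subtracting it and using induction on the degree, we find that the $T^rS_l$ generate $\z(\wh\g)$. They are algebraically independent, because the top homogeneous part of a nontrivial relation among the $T^rS_l/r!$ would be a nontrivial relation among the $P_{lr}$.\qed

\end{document}
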